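\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\med}{\mathcal{S}^{\mathrm{med}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Median resummation and functional equations]{Median resummation of $q$-series, functional equations and the two conjectures of modular resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}

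\begin{abstract}
Fantini and Rella conjectured that a $q$-series attached to an $L$-function, and having a modular resurgent asymptotic expansion, equals the median resummation of this expansion and is a holomorphic quantum modular form. Both conjectures are disproved by an explicit $q$-series whose $L$-function satisfies every axiom of the Selberg class except the functional equation. On the other hand, a functional equation of Riemann type, with an arbitrary gamma factor, is shown to imply the first conjecture, and also the second when the conductor is rational. A converse is given. In degree two, the difference between a $q$-series and its median resummation is determined without any assumption on the Borel singularities. This applies to Maass forms with any eigenvalue and to twisted Lambert series.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In a letter to Goldbach in 1745, Euler laid down the principle ``summa cujusque seriei est valor expressionis illius finitae, ex cujus evolutione illa series oritur'': the sum of a series is the value of the expression whose expansion produces it. Nicolaus Bernoulli had objected that two different expressions might produce the same series; see \cite[Chapter I]{hardy}. The question comes up naturally for a $q$-series
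\begin{equation}\label{fdef}
f(y)=\sum_{n=1}^{\infty}a_nq^n,\qquad q=e^{2\pi iy},\qquad y\in\HH,
\end{equation}
whose asymptotic expansion $\tilde f(y)=\sum c_ny^n$ at $y=0$ is usually divergent. Here $\HH$ is the upper half-plane, and the $a_n$ always have at most polynomial growth. We call $L(s)=\sum a_nn^{-s}$ the Mellin transform of $f$.

The Borel transform of $\tilde f$ and its Borel sum in the direction $\theta$ are
\begin{equation*}
\mathcal{B}\tilde f(\zeta)=\sum_{n=1}^{\infty}\frac{c_n\zeta^{n-1}}{(n-1)!},\qquad c_0+\int_0^{e^{i\theta}\infty}e^{-\zeta/y}\,\mathcal{B}\tilde f(\zeta)\,\mathrm{d}\zeta,
\end{equation*}
both being continued analytically. We denote by $\mathcal{S}_{\pm}\tilde f$ the Borel sums in the directions $\frac{\pi}{2}\pm\epsilon$ for small $\epsilon>0$. The \emph{median resummation} is $\med\tilde f=\frac12(\mathcal{S}_+\tilde f+\mathcal{S}_-\tilde f)$, and it is defined in the same way across any other ray. If $\tilde f$ also contains finitely many terms $y^{\nu}\log^jy$, they are added unchanged to each of these sums.

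Costin and Garoufalidis \cite{cg} studied the median resummation of the Kontsevich--Zagier series, and Han, Li, Sauzin and Sun \cite{hlss} that of partial theta series. These are quantum modular forms in the sense of Zagier \cite{zagier}. A function $f$ holomorphic on $\HH$ is called a \emph{holomorphic quantum modular form} of weight $k$ for a group $G$ if, for every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$, the function
\begin{equation}\label{cocycle}
f|\gamma-f,\qquad\text{where}\quad (f|\gamma)(y):=(cy+d)^{-k}f(\gamma y),
\end{equation}
extends holomorphically to $\CC_\gamma:=\{y\in\CC: cy+d\notin(-\infty,0]\}$.

Fantini and Rella \cite{fr} proposed a general explanation of the link between resummation and quantum modularity. For them, an \emph{$L$-function} is a Dirichlet series with multiplicative coefficients which converges in a right half-plane and continues meromorphically to the left. As in their examples, a constant factor is allowed. They call a divergent series $\tilde f$ \emph{modular resurgent} if the singularities of $\mathcal{B}\tilde f$ lie at the points $\A m$, $m\in\ZZ\setminus\{0\}$, for some constant $\A$, if near each of them
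\begin{equation*}
\mathcal{B}\tilde f(\zeta)=-\frac{S_m}{2\pi i(\zeta-\A m)}+\text{a regular function},
\end{equation*}
and if $\sum_{m\geq1}S_mm^{-s}$ and $\sum_{m\geq1}S_{-m}m^{-s}$ are $L$-functions. Their conjectures \cite[Conjectures 1 and 2]{fr} are the following.

\begin{conjecture}\label{c1}
If the Mellin transform of $f$ is an $L$-function and $\tilde f$ is modular resurgent, then $f$ is the median resummation of $\tilde f$ across the ray of its Borel singularities.
\end{conjecture}

\begin{conjecture}\label{c2}
If $\tilde f$ is modular resurgent, then $f$ is a holomorphic quantum modular form for a subgroup of $\mathrm{SL}_2(\ZZ)$.
\end{conjecture}

Since $f$ is periodic, the subgroup in Conjecture \ref{c2} is understood to contain a matrix with $c\neq0$. The Euler product in Conjecture \ref{c1} rules out the obvious way of changing $f$ without changing $\tilde f$, which is to add a cusp form.

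The conjectures were proved in \cite{fr} for series coming from Maass cusp forms with spectral parameter $1/2$. The same paper discusses the spectral trace of local $\mathbb{P}^2$, from which they arose. Sums of logarithms of $q$-Pochhammer symbols were treated by Fantini and Rella \cite{frpoch} and by Aljanabi and Mondal \cite{am}. McSpirit and Rolen \cite{mr} obtained median resummation results for several families of quantum modular forms. Recently Cheng, Coman, Fantini and Rella \cite{ccfr} extended the conjectures to vectors and verified them for Eichler integrals of forms of weights $1/2$ and $3/2$. All these results begin with a specific family of $q$-series.

Our first theorem shows that both conjectures are false. Let $\chi_3$ and $\chi_5$ denote the Legendre symbols modulo $3$ and $5$.

\begin{theorem}\label{counter}
Define
\begin{equation*}
f_0(y)=\sum_{m,n=1}^{\infty}\frac{\chi_3(m)\chi_5(n)}{n}q^{mn},\qquad
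f_1(y)=f_0(y)-\frac18\sum_{j=0}^{\infty}\frac{(-2)^jf_0(2^{j+1}y)}{(2-1)(2^2-1)\cdots(2^j-1)}.
\end{equation*}

\textup{(i)} The Mellin transform of $f_1$ is an entire $L$-function. It satisfies all the axioms of the Selberg class other than the functional equation.

\textup{(ii)} We have $\tilde f_1=\tilde f_0$. This power series is modular resurgent, with $\A=2\pi i/15$ and
\begin{equation*}
\sum_{m=1}^{\infty}\frac{S_{\pm m}}{m^s}=2i\sqrt{\tfrac35}\,L(s+1,\chi_3)L(s,\chi_5).
\end{equation*}

\textup{(iii)} We have $\med\tilde f_1=f_0\neq f_1$.

\textup{(iv)} Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\ZZ)$ with $c\neq0$. Let $V$ be a non-empty open real interval, and let $\Lambda$ be any continuous function on $\HH\cup V$. Then $\Lambda(y)f_1(\gamma y)-f_1(y)$ has no continuous extension to $\HH\cup V$.
\end{theorem}

By (iv), no choice of weight or multiplier makes $f_1$ quantum modular. It is then natural to ask whether the conjectures hold once the missing axiom is restored. We say that $L$ satisfies a \emph{functional equation of Riemann type} if it is meromorphic in $\CC$ with finitely many poles, grows at most polynomially in vertical strips, and
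\begin{equation}\label{fe}
Q^s\prod_{j=1}^{r}\G(\lambda_js+\mu_j)\,L(s)=Q^{1-s}\prod_{j=1}^{r}\G(\lambda_j(1-s)+\mu_j^*)\,L^*(1-s).
\end{equation}
Here $r\geq1$, $Q>0$, $\lambda_j>0$, the $\mu_j,\mu_j^*$ are arbitrary complex numbers, and $L^*(s)=\sum b_mm^{-s}$ is a non-zero Dirichlet series converging in some half-plane. No Euler product is required. The definition covers the functions of positive degree in the Selberg class, together with their shifts $L(s-\nu)$, $\nu\in\CC$. As in Kaczorowski and Perelli \cite{kp}, the degree, the conductor and the $\xi$-invariant are
\begin{equation*}
d_L=2\sum_{j=1}^r\lambda_j,\qquad N=(2\pi)^{d_L}Q^2\prod_{j=1}^r\lambda_j^{2\lambda_j},\qquad \xi=2\sum_{j=1}^r\left(\mu_j-\tfrac12\right).
\end{equation*}

We shall need only a small part of modular resurgence, namely, that
\begin{equation}\label{late}
c_n=\G(n+k)\,\zeta_0^{-n}\left(A+(-1)^nB+O(\theta^n)\right)\qquad(n\to\infty)
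\end{equation}
for some $k\in\ZZ$, $\zeta_0\neq0$, $(A,B)\neq(0,0)$ and $0<\theta<1$. A modular resurgent series satisfies this with $k=0$, as one sees by subtracting from $\mathcal{B}\tilde f$ its principal parts at the nearest poles $\pm\zeta_0$. The other values of $k$ accommodate the other usual normalizations of the Borel transform.

\begin{theorem}\label{main}
Suppose that $L$ satisfies a functional equation of Riemann type and that \eqref{late} holds. Then $d_L=2$, the number $\zeta_0$ is purely imaginary, and the following statements are true.

\textup{(i)} We have $f=\med\tilde f$ on $\HH$.

\textup{(ii)} Suppose that $\tilde f$ is a power series, that is, $L$ is entire. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. Then $f$ is a holomorphic quantum modular form of weight $k$ for the group generated by $U$. If $L^*$ is also entire, the same is true for the group $G_N\subset\mathrm{SL}_2(\RR)$ generated by $T$ and $U$.
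\end{theorem}

\begin{remark}
Thus a functional equation of Riemann type implies Conjecture \textup{\ref{c1}}. It also implies Conjecture \textup{\ref{c2}} whenever $N$ is rational, since a non-trivial power of $U$ then lies in $\mathrm{SL}_2(\ZZ)$. For integral $N$, the group $G_N$ is the one which occurs in \cite{frpoch}. For shifts of functions in the Selberg class, $L^*$ is entire whenever $L$ is.
\end{remark}

The proof shows that, for $k=0$, the coefficients in Theorem \ref{main} have the exact form \eqref{tower} below. For expansions of this form, the functional equation is also necessary.

\begin{theorem}\label{converse}
Suppose that $\tilde f$ is a power series and that, for all large $n$,
\begin{equation}\label{tower}
c_n=\frac{\G(n)}{2\pi i}\sum_{m\neq0}\frac{S_m}{(\A m)^n},
\end{equation}
where $\A/i>0$, the $S_m$ have polynomial growth and are not all zero, and $S_{-m}=\varepsilon S_m$ for a fixed $\varepsilon=\pm1$. If $f=\med\tilde f$, then $L$ satisfies a functional equation of Riemann type.
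\end{theorem}

Theorem \ref{main} rests on two results. One is Lemma \ref{rigid}, which shows that \eqref{late} leaves essentially no freedom in the gamma factor. The other is the following identity, in which nothing is assumed about the Borel singularities.

\begin{theorem}\label{exact}
Let $L$ satisfy a functional equation of Riemann type with $d_L=2$. Then $\mathcal{S}_\pm\tilde f$ exist and are holomorphic on $\HH$, and
\begin{equation}\label{exacteqn}
f(y)=\mathcal{S}_+\tilde f(y)-e^{-i\pi\xi/2}\,\Psi(-iy)=\mathcal{S}_-\tilde f(y)+e^{i\pi\xi/2}\,\Psi(-iy),
\end{equation}
where $\Psi$, given by \eqref{IJ} and \eqref{Hdef}, does not vanish identically. In particular,
\begin{equation*}
f(y)-\med\tilde f(y)=i\sin\left(\frac{\pi\xi}{2}\right)\Psi(-iy),
\end{equation*}
and $f=\med\tilde f$ if and only if $\xi$ is an even integer.
\end{theorem}

Two special cases are worth stating.

\begin{corollary}\label{maass}
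Let $\nu\in\CC$, and let $\sum a_nn^{-s}$ be the $L$-function of a Maass newform of weight $0$, of any level and with any eigenvalue. Then $\sum a_nn^{\nu}q^n$ is the median resummation of its asymptotic expansion if and only if $\nu\in\ZZ$. If $\sum a_nq^n$ is instead a holomorphic newform, the condition is $\nu\in\frac12+\ZZ$.
\end{corollary}

The periodic function which Lewis and Zagier \cite{lz} attach to a Maass form with spectral parameter $\frac12+i\tau$ corresponds to $\nu=i\tau$. Median resummation therefore recovers it only in the case $\tau=0$ considered in \cite{fr}, whereas it recovers $\sum a_nq^n$ for every $\tau$.

\begin{corollary}\label{lambert}
Let $\psi_1,\psi_2$ be non-zero periodic functions on $\ZZ$ with $\psi_j(-n)=(-1)^{\delta_j}\psi_j(n)$, $\delta_j\in\{0,1\}$, and let $\nu\in\CC$. The Lambert series $\sum_{m,n\geq1}\psi_1(m)\psi_2(n)n^{\nu}q^{mn}$ is the median resummation of its asymptotic expansion if and only if $\nu\in\delta_1+\delta_2+2\ZZ$.
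\end{corollary}

For Dirichlet characters, the transseries of these Lambert series were computed earlier by Dorigoni and Kleinschmidt \cite{dk} and by Broadhurst and Dorigoni \cite{bd}. A phase of the kind appearing in \eqref{exacteqn} is already present in \cite{dk}. The case $\nu=-1$ contains the weighted sums of logarithms of $q$-Pochhammer symbols in \cite{frpoch}.

To obtain \eqref{exacteqn}, we insert the functional equation in asymmetric form into a line integral, expand its trigonometric factor into exponentials, and read each exponential as a rotation of the variable. This technique is used for generalized Lambert series by Dixit, Gupta, Kumar and Maji \cite{dgkm}. Related Mellin integrals give period functions in the work of Lewis and Zagier \cite{lz} and of Kaczorowski and Perelli \cite{kp2}.

Section \ref{prelim} lists the standard facts that we need, and Section \ref{mb} determines the Borel sums associated with a Mellin--Barnes integral. Theorem \ref{exact} and its corollaries follow in Section \ref{deg2}. Theorems \ref{main} and \ref{converse} are proved in Section \ref{positive}, and Theorem \ref{counter} in Section \ref{negative}. Section \ref{con} describes what is left open.

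\section{Preliminaries}\label{prelim}
Fix $\lambda>0$ and $\mu\in\CC$. As $z\to\infty$ in $|\arg z|\leq\pi/2$, Stirling's formula gives
\begin{equation}\label{stirling}
\log\G(\lambda z+\mu)=\left(\lambda z+\mu-\tfrac12\right)\log(\lambda z)-\lambda z+\tfrac12\log2\pi+O(1/|z|),
\end{equation}
and the error term has a complete asymptotic expansion in powers of $1/z$. For large real $x$,
\begin{equation}\label{trigamma}
\frac{\mathrm{d}^2}{\mathrm{d}x^2}\log\G(\lambda x+\mu)=\int_0^{\infty}\frac{ve^{-\mu v/\lambda}}{1-e^{-v/\lambda}}\,e^{-xv}\,\mathrm{d}v.
\end{equation}
Rotating the path in Euler's integral through the angle $\pm\phi$, where $0\leq\phi<\pi/2$, we obtain
\begin{equation}\label{gbound}
|\G(x+i\tau)|\leq\G(x)(\cos\phi)^{-x}e^{-\phi|\tau|}\qquad(x>0,\ \tau\in\RR).
\end{equation}

We write $y=it$, so that $\HH$ corresponds to $\Re t>0$. The symbol $\int_{(\sigma)}$ denotes integration upwards along $\Re s=\sigma$. For large $\sigma$,
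\begin{equation}\label{mellin}
f(it)=\frac1{2\pi i}\int_{(\sigma)}(2\pi)^{-s}\G(s)L(s)t^{-s}\,\mathrm{d}s.
\end{equation}
Suppose that $L$ is meromorphic with finitely many poles and has polynomial growth in vertical strips. Moving the line to the left shows that, as $y\to0$ non-tangentially, $f$ has the asymptotic expansion $\tilde f$ given by the sum of the residues. If $L$ is regular at $-n$, then
\begin{equation}\label{cn}
c_n=\frac{(2\pi i)^n}{n!}L(-n).
\end{equation}
In particular, $\tilde f$ is a power series exactly when $L$ is entire.

Borel sums will be identified by Watson's theorem \cite[Section 8.11]{hardy}, \cite{sokal}.

\begin{theorem}\label{watson}
Let $F$ be holomorphic for $0<|t|<1$, $|\arg t-\theta|<\frac\pi2+\epsilon$, where $\epsilon>0$. Suppose that there is a constant $K$ such that, throughout this sector and for all $M\geq1$,
\begin{equation}\label{gevrey}
\Big|F(t)-\sum_{n<M}p_nt^n\Big|\leq K^MM!\,|t|^M.
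\end{equation}
Then the Borel transform of $\sum p_nt^n$ converges near $0$ and continues analytically along the ray $\arg\zeta=\theta$ with at most exponential growth. The Borel sum in the direction $\theta$ is $F$.
\end{theorem}

Lastly, consider a finite sum $P(n)=\sum_jp_je^{i\phi_jn}$ with real $\phi_j$ distinct modulo $2\pi$. We call it a \emph{trigonometric sequence}. It is bounded and has a mean value along every arithmetic progression. The mean value of $|P(n)|^2$ is $\sum|p_j|^2$. Hence, if $P(n)\to0$ as $n\to\infty$, then $P(n)=0$ for all $n\in\ZZ$.

\section{Some results on a Mellin--Barnes integral}\label{mb}
Let $w\in\CC$ and $\sigma=n_0-\frac12$, where $n_0$ is a positive integer with $\sigma+\Re w\geq1$. Let $H\not\equiv0$ be holomorphic on $\Re s\leq-\sigma$, and suppose that, for some constant $K_0$,
\begin{equation}\label{Hbound}
|H(-z)|\leq K_0^{\Re z}\,|\G(z+w)|\qquad(\Re z\geq\sigma).
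\end{equation}
Let $W(s)=\sum_{\omega}\alpha_\omega e^{i\pi\omega s}$ be a finite sum over real $\omega\in[-1,1]$. We define
\begin{equation}\label{IJ}
\begin{gathered}
I(t)=\frac1{2\pi i}\int_{(-\sigma)}\frac{\pi H(s)}{\sin\pi s}\,t^{-s}\,\mathrm{d}s,\qquad
\Psi(t)=\int_{(-\sigma)}H(s)t^{-s}\,\mathrm{d}s,\\
J(t)=\frac1{2\pi i}\int_{(-\sigma)}\frac{\pi W(s)H(s)}{\sin\pi s}\,t^{-s}\,\mathrm{d}s .
\end{gathered}
\end{equation}
By \eqref{gbound}, $J$ and $\Psi$ are holomorphic for $|\arg t|<\pi/2$, while $I$ is holomorphic for $|\arg t|<3\pi/2$ on the Riemann surface of the logarithm. The Fourier transform is injective, so $\Psi\not\equiv0$.

\begin{lemma}\label{Ilemma}
For every $\epsilon>0$, the function $I$ and the series $\sum_{n\geq n_0}H(-n)(-t)^n$ satisfy \eqref{gevrey} in the sector $|t|<1$, $|\arg t|\leq\frac{3\pi}2-2\epsilon$.
\end{lemma}
\begin{proof}
We may assume that $\epsilon$ is small and that $M\geq n_0$. Put $s=-z$ and move the line to $\Re z=M+\frac12$. The residue at $s=-n$ is $H(-n)(-t)^n$. On the new line, and also for $|\Im z|\geq1$, we have $1/\sin\pi z\ll e^{-\pi|\Im z|}$.

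Apply \eqref{Hbound} and \eqref{gbound} with $\phi=\frac\pi2-\epsilon$. The integrals over the horizontal segments tend to zero, and the integrand on the new line is at most
\begin{equation*}
K_1^MM!\,|t|^{M+1/2}e^{-\epsilon|\Im z|},
\end{equation*}
with $K_1$ independent of $M$ and $t$. The residue at $s=-M$ is at most $K_2^MM!\,|t|^M$ by \eqref{Hbound}. Together these give \eqref{gevrey}.
\end{proof}

The next lemma uses the fact that $e^{i\pi s}$ and $e^{-i\pi s}$ agree at the integers. Replacing one by the other in $J$ preserves the asymptotic expansion and widens the sector in which it holds.

\begin{lemma}\label{Jlemma}
For small $\epsilon>0$, the Borel sums of $\sum_{n\geq n_0}W(-n)H(-n)(-t)^n$ in the directions $\pm\epsilon$ exist and are equal to
\begin{equation}\label{Jpm}
J_\pm(t)=\sum_{|\omega|<1}\alpha_\omega I(te^{-i\pi\omega})+(\alpha_1+\alpha_{-1})I(te^{\mp i\pi}).
\end{equation}
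Moreover, for $\Re t>0$,
\begin{equation}\label{JJ}
J(t)=J_+(t)-\alpha_{-1}\Psi(t)=J_-(t)+\alpha_1\Psi(t).
\end{equation}
\end{lemma}
\begin{proof}
Choose $0<\eta\leq\pi$ such that $\pi|\omega|\leq\pi-\eta$ for all $\omega$ in the sum in \eqref{Jpm}. Then $J_+$ is holomorphic for $-\frac\pi2<\arg t<\frac\pi2+\eta$. By Lemma \ref{Ilemma}, it satisfies \eqref{gevrey} in each closed subsector. The coefficient of $H(-n)(-t)^n$ in its expansion is
\begin{equation*}
\sum_{|\omega|<1}\alpha_\omega e^{-i\pi\omega n}+(\alpha_1+\alpha_{-1})(-1)^n=W(-n).
\end{equation*}
By Theorem \ref{watson}, $J_+$ is the Borel sum in every direction in $(0,\eta)$. The argument for $J_-$ is symmetric. Finally, \eqref{JJ} follows from
\begin{equation*}
J(t)=\sum_\omega\alpha_\omega I(te^{-i\pi\omega}),\qquad I(te^{-i\pi})-I(te^{i\pi})=\Psi(t),
\end{equation*}
both of which are immediate from \eqref{IJ}.
\end{proof}

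\section{Proof of Theorem \ref{exact} and its special cases}\label{deg2}
For the moment let the degree be arbitrary. Applying the reflection formula to $\G(s)$ and to each $\G(\lambda_js+\mu_j)$, we rewrite \eqref{fe} as
\begin{equation}\label{asym}
(2\pi)^{-s}\G(s)L(s)=\frac{\pi W(s)H(s)}{\sin\pi s},
\end{equation}
where
\begin{align}
W(s)&=\prod_{j=1}^r2\sin\pi(\lambda_js+\mu_j),\label{Wdef}\\
H(s)&=\frac{Q^{1-2s}L^*(1-s)}{(2\pi)^{r+s}\,\G(1-s)}\prod_{j=1}^r\G(\lambda_j(1-s)+\mu_j^*)\,\G(1-\lambda_js-\mu_j).\label{Hdef}
\end{align}
Comparing residues at $s=-n$, we find that, for all large $n$,
\begin{equation}\label{cnWH}
c_n=i^nW(-n)H(-n).
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{exact}}]
Now $\sum\lambda_j=1$. Since $2\sin x=e^{i(x-\pi/2)}+e^{-i(x-\pi/2)}$, the function $W$ has the form considered in Section \ref{mb}, with
\begin{equation}\label{alpha}
\alpha_{1}=e^{i\pi\xi/2},\qquad\alpha_{-1}=e^{-i\pi\xi/2}.
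\end{equation}
Put $w=1+\sum(\mu_j^*-\mu_j)$. Take $\sigma=n_0-\frac12$ so large that $\sigma+\Re w\geq1$ and that, for $\Re s\leq-\sigma$, the series $L^*(1-s)$ converges absolutely and all the gamma functions in \eqref{Hdef} have arguments with real part at least $1$. By \eqref{stirling}, there is a constant $C\neq0$ such that
\begin{equation}\label{Hrho}
H(-z)=C\rho(z)\,\G(z+w)\left(\frac{N}{2\pi}\right)^{z}L^*(1+z),
\end{equation}
where $\rho$ is holomorphic and non-zero on $\Re z\geq\sigma$, and $\rho(z)=1+O(1/|z|)$ there. Hence \eqref{Hbound} holds.

Move the line in \eqref{mellin} to $\Re s=-\sigma$ and use \eqref{asym}. This gives
\begin{equation}\label{fRJ}
f(y)=R(y)+J(-iy),
\end{equation}
where $R$ is the sum of the finitely many residues crossed. Thus $\tilde f$ is the sum of $R$ and the series in Lemma \ref{Jlemma}, with $t=-iy$. The directions $\pm\epsilon$ for $t$ are the directions $\frac\pi2\pm\epsilon$ for $y$, so $\mathcal{S}_\pm\tilde f(y)=R(y)+J_\pm(-iy)$. Now \eqref{exacteqn} follows from \eqref{JJ} and \eqref{alpha}. Averaging its two forms gives the remaining assertions.
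\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{maass}}]
For a Maass newform with eigenvalue $\frac14+\tau^2$ and parity $\delta\in\{0,1\}$, the gamma factor of $\sum a_nn^{\nu-s}$ is
\begin{equation*}
\G\left(\frac{s-\nu+\delta+i\tau}{2}\right)\G\left(\frac{s-\nu+\delta-i\tau}{2}\right).
\end{equation*}
Hence $\xi=2\delta-2\nu-2$. For a holomorphic newform the gamma factor is $\G(s-\nu)$, and $\xi=-2\nu-1$. Apply Theorem \ref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{lambert}}]
The Mellin transform is $L(s,\psi_1)L(s-\nu,\psi_2)$, where $L(s,\psi)=\sum\psi(n)n^{-s}$. By Hurwitz's formula, $L(s,\psi_j)$ satisfies \eqref{fe} with the gamma factor $\G((s+\delta_j)/2)$, the dual series being formed from the finite Fourier transform of $\psi_j$. Hence $d_L=2$ and $\xi=\delta_1+\delta_2-\nu-2$.
\end{proof}

\section{The conjectures in the presence of a functional equation}\label{positive}
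\subsection{The gamma factor}
We begin by showing how much the nearest Borel singularities say about \eqref{fe}.

\begin{lemma}\label{rigid}
Under the hypotheses of Theorem \textup{\ref{main}}, we have $d_L=2$, $\xi\in2\ZZ$ and $\zeta_0\in i\RR$. Moreover, with $\alpha=e^{i\pi\xi/2}=\pm1$ and a suitable $\varepsilon=\pm1$,
\begin{equation}\label{shape}
W(s)=2\alpha(\varepsilon+\cos\pi s),\qquad H(s)=C\,\G(k-s)\left(\frac{N}{2\pi}\right)^{-s}L^*(1-s).
\end{equation}
\end{lemma}
\begin{proof}
Let $m_0$ be the least $m$ with $b_m\neq0$. After increasing $\theta<1$ if necessary, we have
\begin{equation*}
L^*(1+n)=b_{m_0}m_0^{-1-n}(1+O(\theta^n)).
\end{equation*}
The sequence $W(-n)$ is trigonometric. It is not identically zero, by \eqref{late} and \eqref{cnWH}. Hence it is bounded and does not tend to zero.

By \eqref{stirling}, $\log|H(-n)|=(d_L-1)n\log n+O(n)$. Computing the upper limit of $\log|c_n|/(n\log n)$ from \eqref{cnWH} and from \eqref{late}, we get $d_L=2$. Thus \eqref{Hrho} is available. The upper limit of $|c_n/n!|^{1/n}$ now gives $|\zeta_0|=2\pi m_0/N$. Therefore
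\begin{equation*}
P(n):=\frac{Cb_{m_0}}{m_0}\left(\frac{iN\zeta_0}{2\pi m_0}\right)^nW(-n)
\end{equation*}
is a non-zero trigonometric sequence, and
\begin{equation}\label{compare}
P(n)\rho(n)\frac{\G(n+w)}{\G(n+k)}=A+(-1)^nB+O(\theta^n).
\end{equation}

The quotient of gamma functions is asymptotic to $n^{w-k}$. Both $P(n)$ and the right-hand side are bounded and do not tend to zero, so $w=k+i\tau$ with $\tau$ real. Choose $\varepsilon=\pm1$ with $A+\varepsilon B\neq0$, and let $\mathcal{P}$ be the set of integers $n$ with $(-1)^n=\varepsilon$. On $\mathcal{P}$ we have $P(n)=(A+\varepsilon B)n^{-i\tau}+o(1)$. The average of this over $n\in\mathcal{P}$, $1\leq n\leq X$, is
\begin{equation*}
(A+\varepsilon B)\frac{X^{-i\tau}}{1-i\tau}+o(1).
\end{equation*}
Since this average has a limit, $\tau=0$. Thus $w=k$, and the trigonometric sequence $P(n)-A-(-1)^nB$ tends to zero. It follows that
\begin{equation}\label{Pn}
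P(n)=A+(-1)^nB\quad(n\in\ZZ),\qquad \rho(n)=1+O(\theta^n)\quad(n\in\mathcal{P},\ n\to\infty).
\end{equation}

Next we show that $\rho\equiv1$. By \eqref{stirling}, $\log\rho(z)$ has an asymptotic expansion in powers of $1/z$ in the right half-plane. By \eqref{Pn} all its coefficients vanish. Cauchy's estimate then gives $(\log\rho)''(x)=O(x^{-M})$ for every $M$. On the other hand, \eqref{trigamma} shows that
\begin{equation*}
(\log\rho)''(x)=\int_0^\infty\varphi(v)e^{-xv}\,\mathrm{d}v,
\end{equation*}
where $\varphi$ is real-analytic on $[0,\infty)$, including at $0$, and has at most exponential growth. By Watson's lemma the Taylor coefficients of $\varphi$ at $0$ vanish, so $\varphi\equiv0$. Hence $\log\rho$ is linear, and $\rho(x)\to1$ forces $\rho\equiv1$. This proves the formula for $H$ in \eqref{shape}.

This formula says that
\begin{equation*}
\prod_{j=1}^r\G(\lambda_j(1-s)+\mu_j^*)\,\G(1-\lambda_js-\mu_j)\qquad\text{and}\qquad\G(1-s)\G(k-s)
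\end{equation*}
have the same poles with the same orders. A zero of $W$ with large real part is a pole of $\prod\G(1-\lambda_js-\mu_j)$ of the same order. Since the gamma function has no zeros, such a zero is an integer, and its multiplicity is at most $2$.

The zeros of the $j$-th factor in \eqref{Wdef} form an arithmetic progression with difference $1/\lambda_j$. By what we have just seen, this progression consists of integers. Hence the multiplicity of $n\in\ZZ$ as a zero of $W$ is a periodic function of $n$. It is at most $2$, and its mean value is $\sum\lambda_j=1$. By \eqref{Pn} it is $0$ on $\mathcal{P}$. It must therefore be $2$ at every integer outside $\mathcal{P}$.

Thus $W(s)/(\varepsilon+\cos\pi s)$ is entire. It has a real period because each $1/\lambda_j$ is an integer, and by \eqref{alpha} it tends to $2e^{\mp i\pi\xi/2}$ as $\Im s\to\pm\infty$. By Liouville's theorem it is constant. This gives $e^{i\pi\xi}=1$ and the formula for $W$. Finally, $P(n)$ and $W(-n)$ are both non-zero constants on $\mathcal{P}$, so $(iN\zeta_0/2\pi m_0)^2=1$.
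\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemma \ref{rigid} and Theorem \ref{exact} give everything except part (ii). Assume then that $L$ is entire, so that $R$ in \eqref{fRJ} is a polynomial. By \eqref{shape} and \eqref{Jpm},
\begin{equation}\label{Jshape}
J_\pm(t)=2\alpha\left(\varepsilon I(t)+I(te^{\mp i\pi})\right).
\end{equation}
Put $F_\pm(y)=R(y)+J_\pm(e^{-i\pi/2}y)$. The function $F_+$ is holomorphic for $0<\arg y<2\pi$, and $F_-$ is holomorphic for $-\pi<\arg y<\pi$. By Lemma \ref{Ilemma}, both are bounded near $0$ in closed subsectors. On $\CC\setminus\RR$ set
\begin{equation*}
f=\tfrac12(F_++F_-),\qquad Y=\tfrac12(F_+-F_-).
\end{equation*}
By part (i), this extends the original $f$ to the lower half-plane.

On $\HH$ we have $Y(y)=\alpha\Psi(-iy)$. Inserting the Dirichlet series of $L^*$ into \eqref{shape} and integrating term by term, we get
\begin{equation*}
\Psi(t)=2\pi iC\sum_{m=1}^\infty\frac{b_m}{m}\left(\frac{2\pi m}{Nt}\right)^{k}e^{-2\pi m/(Nt)}.
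\end{equation*}
Hence, with a constant $C_1$,
\begin{equation}\label{Yg}
Y(y)=y^{-k}g\left(-\frac1{Ny}\right),\qquad g(z)=C_1\sum_{m=1}^\infty b_mm^{k-1}e^{2\pi imz}\qquad(y,z\in\HH).
\end{equation}
By \eqref{Jshape}, $J_\pm(te^{\pm i\pi})=\varepsilon J_\mp(t)$ for $\Re t>0$. In the lower half-plane, therefore,
\begin{equation}\label{lower}
f(y)=\varepsilon f(-y)+R(y)-\varepsilon R(-y),\qquad Y(y)=-\varepsilon Y(-y).
\end{equation}
Since $g$ has period $1$, \eqref{Yg} and \eqref{lower} give $Y|U=Y$ on $\CC\setminus\RR$.

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\RR)$, and let $x$ be real with $cx+d\neq0$. Write $e(\gamma,x)=\sgn(cx+d)$. We call $\gamma$ \emph{good at} $x$ if $e(\gamma,x)f|\gamma-f$ extends holomorphically from $\CC\setminus\RR$ to a neighbourhood of $x$. We call $\gamma$ \emph{good} if it is good at every such $x$. If $\gamma$ is good, then \eqref{cocycle} extends to $\CC_\gamma$.

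First let $\gamma$ be a power of $U$. For real $x\neq0$, the function $f-\sgn(x)Y$ is $F_-$ or $F_+$ and is holomorphic near $x$. Applying this at $\gamma x$ and using $Y|\gamma=Y$, we see that $f|\gamma-\sgn(\gamma x)Y$ is also holomorphic near $x$. Since $\sgn(\gamma x)=e(\gamma,x)\sgn(x)$, the matrix $\gamma$ is good at $x$. In particular,
\begin{equation*}
f|\gamma-f=F_+|\gamma-F_+=F_-|\gamma-F_-
\end{equation*}
is holomorphic in a punctured neighbourhood of $0$. It is bounded there, so $\gamma$ is good at $0$ too. This proves the first assertion of (ii).

From now on let $L^*$ be entire. By \eqref{shape}, $H$ has at most simple poles, while $W$ has double zeros at the integers $n$ with $(-1)^n=-\varepsilon$. By \eqref{asym}, $L(-n)=0$ for all such $n\geq0$. Hence $R(y)=\varepsilon R(-y)$. Then \eqref{lower} shows that $f$ has period $1$ on $\CC\setminus\RR$, so $T^{\pm1}$ are good.

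We claim that $f$ is bounded as $y\in\HH$ tends non-tangentially to any real point of the orbit $G_N\infty$. The Mellin transform of $g$ is entire, and it has polynomial growth in vertical strips by \eqref{fe}. So $g$ is non-tangentially bounded at the integers. By \eqref{Yg}, the same is true of $Y$, and hence of $f$, at the points $\pm1/N=U^{\pm1}\infty$. If $x$ and $\gamma x$ are real and $\gamma$ is good, non-tangential boundedness passes from $x$ to $\gamma x$. Applying this repeatedly with $\gamma=T^{\pm1},U^{\pm1}$ proves the claim.

It remains to show that if $\gamma_1,\gamma_2\in G_N$ are good, then so is $\gamma=\gamma_1\gamma_2$. Let $x$ and $\gamma x$ be real. Suppose first that $\gamma_2x\neq\infty$, and put $e_1=e(\gamma_1,\gamma_2x)$, $e_2=e(\gamma_2,x)$. Then $e(\gamma,x)=e_1e_2$ and
\begin{equation*}
e_1e_2f|\gamma-f=e_2\,(e_1f|\gamma_1-f)|\gamma_2+(e_2f|\gamma_2-f).
\end{equation*}
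Thus $\gamma$ is good at $x$.

Now let $\gamma_2x=\infty$. By the previous case, $D=e(\gamma,x)f|\gamma-f$ has an isolated singularity at $x$. Since the $a_n$ have polynomial growth, $D(y)\ll|\Im y|^{-M}$ near $x$ for some positive integer $M$. We deduce that $D(y_1)\ll\eta^{-M}$ whenever $\eta=|y_1-x|$ is small. This is clear if $|\Im y_1|\geq\eta/4$. Otherwise put $x_1=\Re y_1$ and apply the maximum principle to $((y-x_1)^2-\eta^2/4)^MD(y)$ on the disc $|y-x_1|\leq\eta/2$. On its boundary $|(y-x_1)^2-\eta^2/4|=\eta|\Im y|$, and at $y_1$ this quantity is at least $\eta^2/4$, which gives the bound.

So $D$ has at most a pole at $x$. Both $x=\gamma_2^{-1}\infty$ and $\gamma x=\gamma_1\infty$ lie in $G_N\infty$, so the claim shows that $D(x+iv)$ is bounded as $v\to0^+$. The singularity is therefore removable, and every element of $G_N$ is good. \qed

\subsection{Proof of Theorem \ref{converse}}
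Put $\mathcal{L}(s)=\sum_{m\geq1}S_mm^{-s}$ and
\begin{equation*}
W(s)=1+\varepsilon\cos\pi s,\qquad H(s)=\frac{\varepsilon}{2\pi i}|\A|^s\,\G(-s)\mathcal{L}(-s).
\end{equation*}
Then \eqref{tower} says that $c_n=i^nW(-n)H(-n)$ for large $n$. For large $n_0$, Lemma \ref{Jlemma} applies with $w=0$ and $\alpha_1=\alpha_{-1}$. The hypothesis $f=\med\tilde f$ thus becomes
\begin{equation}\label{tail}
f(it)-\sum_{n<n_0}c_n(it)^n=J(t).
\end{equation}

The function $f(it)$ has a power series expansion at $0$ and decays exponentially at infinity. Hence $(2\pi)^{-s}\G(s)L(s)$ continues to $\CC$ with at most simple poles at $0,-1,-2,\dots$, and it is bounded in vertical strips away from these poles. For $-n_0<\Re s<1-n_0$, it is the integral of the left-hand side of \eqref{tail} against $t^{s-1}\,\mathrm{d}t$. Mellin inversion now gives \eqref{asym}.

Choose $\delta\in\{0,1\}$ with $\varepsilon=-(-1)^\delta$. By the reflection and duplication formulas, \eqref{asym} is equivalent to
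\begin{equation*}
L(s)=\frac1{2i}\left(\frac{\pi|\A|}{2}\right)^s\frac{\G\left(\frac{1-s+\delta}2\right)\G\left(\frac{1-s-\delta}2\right)}{\G\left(\frac{s+\delta}2\right)\G\left(\frac{s+2-\delta}2\right)}\,\mathcal{L}(-s),
\end{equation*}
which has the form \eqref{fe}. The function $L$ is entire and has at most exponential growth in vertical strips. It has polynomial growth on vertical lines far to the left and far to the right. By the Phragm\'en--Lindel\"of principle, it has polynomial growth in every vertical strip. \qed

\section{A counterexample to both conjectures}\label{negative}
The Mellin transform of $f_0$ is $L_0(s)=L(s,\chi_3)L(s+1,\chi_5)$. We alter its Euler factor at $2$ without altering its values at the non-positive integers. Let
\begin{equation*}
E(x)=1-\frac x8\prod_{j=0}^\infty\left(1-\frac{x}{2^j}\right)=\sum_{j=0}^\infty e_jx^j .
\end{equation*}
This is an entire function with
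\begin{equation}\label{E1}
E(2^n)=1\qquad(n=0,1,2,\dots).
\end{equation}
Interpolation of this kind at the powers of $2$ is familiar from Seeley's extension theorem \cite{seeley}. By Euler's expansion of the product, $e_0=1$ and
\begin{equation*}
e_{j+1}=-\frac18\cdot\frac{(-2)^j}{(2-1)(2^2-1)\cdots(2^j-1)}\qquad(j\geq0).
\end{equation*}
In particular $(-1)^je_j>0$ for all $j$. We have $f_1(y)=\sum e_jf_0(2^jy)$, and its Mellin transform is $L_1(s)=E(2^{-s})L_0(s)$.

Part (iv) of Theorem \ref{counter} will be deduced from the size of $f_1$ near rational points.

\begin{lemma}\label{cusp}
Let $x=u/v$ be in lowest terms, with $v>0$. As $z\to0$ non-tangentially in $\HH$, the function $-2\pi izf_1(x+z)$ has a limit $\kappa(x)$. There are constants $0<K_0<K_1<K_2<\cdots$, independent of $x$, such that
\begin{equation*}
v^2|\kappa(x)|=\begin{cases}K_{\ord_2v},&\text{if $3\mid v$ and $5\nmid v$},\\ 0,&\text{otherwise}.\end{cases}
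\end{equation*}
\end{lemma}
\begin{proof}
We have $f_0(y)=\sum_{n\geq1}\chi_5(n)n^{-1}\vartheta(ny)$, where
\begin{equation*}
\vartheta(y)=\sum_{m=1}^\infty\chi_3(m)q^m=\frac{q}{1+q+q^2},\qquad|\vartheta(y)|\leq\frac1{2\pi\Im y}.
\end{equation*}
The limit of $-2\pi iz\,\vartheta(x+z)$ is $i\chi_3(3x)/\sqrt3$ if $3x\in\ZZ$, and is $0$ otherwise. By dominated convergence, $-2\pi izf_0(x+z)$ tends to
\begin{equation*}
\kappa_0(x)=\frac{i}{\sqrt3}\sum_{\substack{n\geq1\\ 3nx\in\ZZ}}\frac{\chi_5(n)\chi_3(3nx)}{n^2},
\end{equation*}
and $\kappa(x)=\sum_je_j2^{-j}\kappa_0(2^jx)$.

If $3\nmid v$, every term of $\kappa_0(x)$ vanishes. If $3\mid v$, then $n$ runs over the multiples of $v/3$, and
\begin{equation*}
\kappa_0(x)=\frac{3\sqrt3\,i}{v^2}\,\chi_3(u)\chi_5(v/3)L(2,\chi_3\chi_5).
\end{equation*}
Since $\chi_3(2)=\chi_5(2)=-1$, doubling $x$ multiplies $\kappa_0(x)$ by $-4$ when $v$ is even, and by $-1$ when $v$ is odd. With $\ell=\ord_2v$, we thus have $\kappa_0(2^jx)=(-1)^j4^{\min(j,\ell)}\kappa_0(x)$. The lemma follows with
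\begin{equation*}
K_\ell=3\sqrt3\,L(2,\chi_3\chi_5)\sum_{j=0}^\infty|e_j|\,2^{-j}\,4^{\min(j,\ell)}.
\end{equation*}
This is strictly increasing in $\ell$ because no $e_j$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{counter}}]
(i) Since $\log|E(x)|\leq C_2\log^2(2+|x|)$ for some constant $C_2$, the function $L_1$ is entire of finite order. Its coefficients are multiplicative, and they are $O(\log2n)$ because $\sum|e_j|<\infty$. For $|x|\leq1$,
\begin{equation*}
|E(x)-1|\leq\frac18\prod_{j=0}^{\infty}(1+2^{-j})\leq\frac{2e}{8}<1.
\end{equation*}
Hence $\log E(x)$ has bounded Taylor coefficients. So $\log L_1(s)$ is a Dirichlet series supported on prime powers, with bounded coefficients. These properties are the required axioms.

(ii) The function $E(2^{-s})$ is bounded in vertical strips, so \eqref{cn} applies to $f_1$ as well as to $f_0$. By \eqref{E1}, $\tilde f_1=\tilde f_0$. For a real primitive character $\chi$ of conductor $M$ and parity $\delta$,
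\begin{equation*}
L(1-s,\chi)=2(2\pi)^{-s}M^{s-1/2}\,\G(s)\cos\left(\frac{\pi(s-\delta)}2\right)L(s,\chi).
\end{equation*}
The character $\chi_3$ is odd and $\chi_5$ is even. Hence $c_n=0$ for odd $n$, while for even $n\geq2$,
\begin{equation*}
c_n=\frac2\pi\sqrt{\frac35}\;\G(n)\A^{-n}L(n+1,\chi_3)L(n,\chi_5),\qquad\A=\frac{2\pi i}{15}.
\end{equation*}
Write $L(s+1,\chi_3)L(s,\chi_5)=\sum\beta_mm^{-s}$, so that $\beta_m=O(\log2m)$. Summing a geometric series, we obtain
\begin{equation*}
\mathcal{B}\tilde f_0(\zeta)=\frac2\pi\sqrt{\frac35}\sum_{m=1}^\infty\frac{\beta_m\zeta}{\A^2m^2-\zeta^2}.
\end{equation*}
This is meromorphic in $\CC$, and its residue at $\pm\A m$ is $-\pi^{-1}\sqrt{3/5}\,\beta_m$. Thus $S_{\pm m}=2i\sqrt{3/5}\,\beta_m$.

(iii) Corollary \ref{lambert}, with $\delta_1=1$, $\delta_2=0$ and $\nu=-1$, gives $\med\tilde f_1=\med\tilde f_0=f_0$. The coefficient of $q^2$ in $f_1-f_0$ is $-1/8$.

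(iv) Suppose that a continuous extension exists. Shrinking $V$, we may assume that $-d/c\notin V$. Let $x=u/v\in V$ be in lowest terms. Put $y=x+z$, multiply $\Lambda(y)f_1(\gamma y)-f_1(y)$ by $-2\pi iz$, and let $z\to0$ vertically. Since $\gamma(x+z)-\gamma x\sim z/(cx+d)^2$, Lemma \ref{cusp} gives
\begin{equation*}
\Lambda(x)(cx+d)^2\kappa(\gamma x)=\kappa(x).
\end{equation*}
The denominator of $\gamma x$ is $v'=|cu+dv|=v|cx+d|$. Hence
\begin{equation}\label{ratio}
|\Lambda(x)|\,v'^2|\kappa(\gamma x)|=v^2|\kappa(x)|.
\end{equation}

Let $\ell_0=\ord_2c$, fix $\ell>\ell_0$, and take $v=2^\ell3^m$ with $m\geq1$. Then $u$ is odd, so $\ord_2v'=\ell_0$. The right-hand side of \eqref{ratio} is $K_\ell\neq0$. Therefore $\kappa(\gamma x)\neq0$, and $|\Lambda(x)|=K_\ell/K_{\ell_0}$. For each fixed $\ell$, these fractions are dense in $V$. By continuity, $|\Lambda|=K_\ell/K_{\ell_0}$ on all of $V$, for every $\ell>\ell_0$. This is impossible, since the $K_\ell$ are distinct.
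\end{proof}

\section{Concluding remarks}\label{con}
In Theorem \ref{counter}, the $L$-function of the Stokes constants is a product of Dirichlet $L$-functions and has a functional equation. No further condition on the Stokes constants can rescue the conjectures without also excluding $f_0$, because $f_0$ and $f_1$ have the same expansion. The functional equation has to be imposed on the Mellin transform of the $q$-series itself.

For integral $N\geq5$, the group $G_N$ has infinite index in $\mathrm{SL}_2(\ZZ)$. Conjecture \ref{c2} does not ask for finite index, and we have not proved it. To obtain it from an Euler product and a single functional equation would be close to proving a converse theorem without twists. Nor do we know whether an irrational conductor can occur in Theorem \ref{main} when the Stokes constants are multiplicative.

Finally, Lemma \ref{Jlemma} is linear and so applies to each component of a vector of $q$-series, whereas Lemma \ref{rigid} uses the product form of the gamma factor. A version of the latter for matrix functional equations would bear on the vector-valued conjectures of \cite{ccfr}.

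\end{document}
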